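\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Chentsov's theorem for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
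The irreducible Markov chains on a directed graph form a manifold with a Fisher metric and a dual pair of flat connections. These structures are known to be preserved by Markov embeddings, the right inverses of lumpings. We settle the converse question. Up to a constant, the Fisher metric is the only continuous 2-tensor field invariant under Markov embeddings, and the known dually flat structure is the only invariant one. In contrast with the case of independent samples, the invariant connections form an infinite dimensional family, which we describe completely by holomorphic functions on the unit disc. If the time-reversed embeddings are admitted as well, only the $\alpha$-connections remain, and the invariant tensor fields of every degree are generated by the asymptotic cumulants. We deduce a characterization of the asymptotic variance on spaces of Gibbs measures.
\end{abstract}

\maketitle
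\tableofcontents

\section{Introduction}

We first describe the problem and its background. Among all metrics and connections on a family of probability distributions, statistics prefers the Fisher metric and the $\alpha$-connections. Chentsov \cite{Chentsov} explained why: on finite sample spaces they are the only ones invariant under sufficient statistics. His theorem was extended to unnormalized measures by Campbell \cite{Campbell}, to infinite sample spaces by Ay, Jost, L\^e and Schwachh\"ofer \cite{AJLS}, and to tensors of arbitrary degree in \cite{SAJL}. Further characterizations of the Fisher metric are given in \cite{BBM,Dowty,Le}. All these results concern one observation or independent observations.

The basic model of dependent observations is the Markov chain. Nagaoka \cite{Nagaoka} showed that the irreducible transition matrices with a given support form a dually flat manifold, whose metric is the Fisher information per step. Hayashi and Watanabe \cite{HW} developed estimation theory on this basis. Wolfer and Watanabe \cite{WW} then found the analogues of Chentsov's congruent embeddings, which they called Markov embeddings, and proved that these maps preserve Nagaoka's structure. The converse question is whether invariance determines the structure, and to our knowledge it has remained open. The characterizations of Lebanon \cite{Lebanon} and of Mont\'ufar, Rauh and Ay \cite{MRA} do not answer it. They treat a stochastic matrix as a channel with unrelated input and output, and the weights of its rows are uniform or prescribed. For a Markov chain the rows are weighted by the stationary distribution, and this has to be derived.

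We answer the question for metrics and for connections (Theorem \ref{main}, Corollary \ref{cor:conn}). The Fisher metric is unique up to a constant, and so is the dually flat structure. The literal analogue of Chentsov's theorem on connections is false, and we determine all invariant connections. Uniqueness of the $\alpha$-connections is restored when the two directions of time are treated alike. In that case we classify the invariant tensor fields of all degrees.

Our starting point is the main idea of \cite{AJLS}. There an invariant tensor is evaluated on a step function by placing that function in a model with a finite sufficient statistic, where Chentsov's theorem gives the value. For Markov chains we need a sufficient statistic whose successive values are \emph{independent}, and a given chain usually has none. We create one by attaching random signs to the transitions. As in \cite[\S 4]{AJLS}, the original data are kept along with the random output, so no information is lost. The outcome is an identity that expresses an invariant tensor through invariant forms of lower degree (Proposition \ref{pro:moebius}). The stationary distribution enters through a system of $N$ coupled copies of the chain whose empirical distribution never changes (Lemma \ref{lem:average}). This system replaces Chentsov's subdivision of a sample space into atoms of equal mass.

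The paper is organized as follows. Section \ref{sec:models} introduces Markov embeddings and invariant tensor fields and ends with the Main Theorem. In Section \ref{sec:suff} we carry out the reduction to independent samples and prove the first two parts of that theorem. Section \ref{sec:conn} contains the third part and the results on connections. In Section \ref{sec:gibbs} we pass to processes with infinite memory.

\section{Markov models and invariant tensor fields}\label{sec:models}

This section recalls the geometry of Markov chains from \cite{Nagaoka} and their morphisms from \cite{WW} (Definition \ref{def:emb}), and formulates the invariance condition (Definition \ref{def:form}).

A \emph{graph} $G=(V,E)$ is finite, directed and strongly connected, and has at least one edge. An edge $e$ leads from $o(e)$ to $t(e)$. Loops and parallel edges are allowed, and $G$ is \emph{simple} if it has no parallel edges. Put
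\[
\Ww(G)=\Big\{P:E\to(0,1]\ :\ \sum_{o(e)=x}P(e)=1\text{ for all }x\in V\Big\}.
\]
We call $(G,P)$ a \emph{chain}. Its transition matrix is $\bP(x,y)=\sum_{e:x\to y}P(e)$, and its stationary distribution is denoted by $\pi$. For $f\in\R^E$ let
\[
\E[f]=\sum_e\pi(o(e))P(e)f(e),\qquad (\Ll f)(e)=\sum_{o(e')=t(e)}P(e')f(e').
\]
If $(e_k)$ is the stationary sequence of edges, then $\E[f\,\Ll^kh]$ is the mean of $f(e_0)h(e_k)$. Note that $\Ll(u\circ t)=(\bP u)\circ t$ for $u\in\R^V$.

A tangent vector $X$ at $P$ is identified with its \emph{score} $s=\partial_X\ln P$. The scores form the kernel of $\Ll$, which is also the orthogonal complement of the functions $u\circ o$. We write $d$ for the orthogonal projection onto the scores. The \emph{Fisher metric} is
\[
g(s,s')=\E[ss'].
\]

A \emph{coboundary} is a function $u\circ t-u\circ o$. Let $\Nn\subset\R^E$ be spanned by the coboundaries and the constants. For $\theta\in\R^E$ let $e^{\psi(\theta)}$ be the Perron eigenvalue of the matrix $A_\theta(x,y)=\sum_{e:x\to y}e^{\theta(e)}$, and let $v$ be a positive right eigenvector. Then
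\[
P_\theta=e^{\theta-\psi(\theta)}\,\frac{v\circ t}{v\circ o}
\]
belongs to $\Ww(G)$. The map $[\theta]\mapsto P_\theta$ is a diffeomorphism $\R^E/\Nn\to\Ww(G)$ with inverse $P\mapsto[\ln P]$. It identifies a score $s$ with its class $[s]$. In particular,
\begin{equation}\label{eq:split}
\R^E=\ker\Ll\oplus\Nn .
\end{equation}

\begin{definition}\label{def:emb}
Let $\kappa:H\to G$ be a graph homomorphism and $\Lambda$ a positive function on the edges of $H$. The map
\[
\Lambda_*:\Ww(G)\to\Ww(H),\qquad[\theta]\mapsto[\theta\circ\kappa+\ln\Lambda],
\]
is a \emph{forward embedding} if
\[
\sum_{o(b)=y,\ \kappa(b)=e}\Lambda(b)=1\qquad\text{whenever }\kappa(y)=o(e).
\]
It is a \emph{backward embedding} if this holds with $t$ in place of $o$. For $R=\Lambda_*P$ we then call $\kappa:(H,R)\to(G,P)$ a \emph{forward cover} or a \emph{backward cover}, respectively.
\end{definition}

\begin{remark}\label{rem:emb}
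1. A forward embedding is given by $\Lambda_*P=\Lambda\cdot(P\circ\kappa)$. For simple graphs these are the Markov embeddings of \cite{WW}. Given its initial vertex, a path $(b_k)$ has probability $\prod P(\kappa(b_k))\prod\Lambda(b_k)$. Hence its image under $\kappa$ is sufficient for the parameter $P$.

2. A homomorphism $\kappa:(H,R)\to(G,P)$ is a forward cover exactly when it satisfies the lumpability condition
\begin{equation}\label{eq:lump}
\sum_{o(b)=y,\ \kappa(b)=e}R(b)=P(e)\qquad\text{whenever }\kappa(y)=o(e).
\end{equation}
Forward covers can be composed. Pull-back by a forward cover commutes with $\Ll$ and preserves $\E$.

3. Time reversal sends $P$ to $P\cdot(\pi\circ o)/(\pi\circ t)$ on the opposite graph, so it does not change $[\theta]$. The backward embeddings are therefore the time reversals of the forward ones.
\end{remark}

\begin{example}\label{ex:covers}
1. If $G$ has one vertex, $\Ww(G)$ is an open simplex and the edges $e_k$ are independent. Between such graphs both kinds of embeddings are those of Chentsov. Every chain is a forward cover of the \emph{trivial chain}, which consists of one loop.

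2. For a finite set $A$, let $G_A$ have vertices $V$ and edges $E\times A$, and let $P_A(e,a)=P(e)/|A|$. This chain is a forward cover of $(G,P)$. It attaches independent uniform noise to the transitions.

3. For $k\ge1$ let $G^{[k]}$ have the paths of length $k$ as vertices and the paths $(e_{-k},\dots,e_0)$ as edges, and put $G^{[0]}=G$. The map to the last edge, with $\Lambda=1$, defines a forward embedding $j_k:\Ww(G)\to\Ww(G^{[k]})$. A forward or backward embedding $\Ww(G)\to\Ww(H)$ induces an embedding $\Ww(G^{[k]})\to\Ww(H^{[k]})$ of the same kind, with weight $\Lambda(b_0)$ or $\Lambda(b_{-k})$, respectively. These maps commute with $j_k$, because $\ln\Lambda(b_0)-\ln\Lambda(b_{-k})$ is a coboundary.
\end{example}

\begin{definition}\label{def:form}
A \emph{form of degree $n$} assigns to every chain $(G,P)$ an $n$-linear map $T_P:(\R^E)^n\to\R$ that depends continuously on $P\in\Ww(G)$. It is \emph{forward invariant} if
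\[
T_R(f_1\circ\kappa,\dots,f_n\circ\kappa)=T_P(f_1,\dots,f_n)
\]
for all forward covers. It is \emph{two-sided invariant} if this also holds for all backward covers. An \emph{$n$-tensor field} is a form of degree $n$ that vanishes whenever one argument lies in $\Nn$.
\end{definition}

Thus a tensor field is a family of continuous covariant tensor fields on the manifolds $\Ww(G)$, and invariance has its usual meaning. We assume no symmetry, no positivity and no bound uniform in $G$. We often omit the index $P$ and use the same letter for a function and its pull-backs.

\begin{remark}\label{rem:simple}
1. Parallel edges are only a convenience. Suppose that a tensor field is given on simple graphs and is invariant under the embeddings between them. Since $G^{[1]}$ is always simple, pull-back by $j_1$ extends it to all graphs. The extension is invariant by Example \ref{ex:covers}.3. Our results therefore hold as they stand in the setting of \cite{WW}.

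2. Matrices with zero entries cannot be left out. On strictly positive transition matrices, $\sum_{x,y}\pi(x)\pi(y)s(x,y)s'(x,y)$ is a Riemannian metric that is not a multiple of $g$. It is invariant under all forward embeddings between complete graphs, because $\kappa$ maps one stationary distribution to the other.
\end{remark}

Let $\tau_n$ be the $n$-th derivative of $\psi$ at $\ln P$. This is the $n$-th cumulant per step of additive functionals of the chain. On graphs with one vertex it is the ordinary joint cumulant. For both kinds of embeddings we have
\begin{equation}\label{eq:psi}
\psi(\theta\circ\kappa+\ln\Lambda)=\psi(\theta),
\end{equation}
since the right or the left Perron eigenvector pulls back to an eigenvector. Adding a coboundary and a constant $c$ to $\theta$ adds $c$ to $\psi$. Hence every $\tau_n$, $n\geq1$, is two-sided invariant and vanishes on coboundaries, and it is a tensor field for $n\ge2$. The field $\tau_3$ is the Amari--Chentsov tensor of Markov chains. For a partition $\Pi$ of $\{1,\dots,n\}$ put
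\[
\tau_\Pi(f_1,\dots,f_n)=\prod_{B\in\Pi}\tau_{|B|}(f_i:i\in B).
\]

\begin{theorem}[Main Theorem]\label{main}
(1) Every forward invariant 1-tensor field is zero. The forward invariant 2-tensor fields are the constant multiples of the Fisher metric $g=\tau_2$.

(2) For every $n\ge 1$, the fields $\tau_\Pi$, where $\Pi$ has no block of size one, form a basis of the space of two-sided invariant $n$-tensor fields. In particular, the two-sided invariant 3-tensor fields are the constant multiples of $\tau_3$.

(3) The forward invariant 3-tensor fields are exactly those given on scores by
\begin{equation}\label{eq:three}
\begin{split}
T(s_1,s_2,s_3)=a\,\E[s_1s_2s_3]+\sum_{k\ge1}\Big(&a_{1,k}\,\E[s_1\Ll^k(s_2s_3)]+a_{2,k}\,\E[s_2\Ll^k(s_1s_3)]\\
&+a_{3,k}\,\E[s_3\Ll^k(s_1s_2)]\Big),
\end{split}
\end{equation}
where the coefficients are real and the three series $\sum_ka_{i,k}z^k$ converge for $|z|<1$. The coefficients are determined by $T$.
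\end{theorem}

\section{Sufficient statistics with independent values}\label{sec:suff}

We first show that one argument of an invariant form may be replaced by a conditional expectation (Lemma \ref{lem:average}). We use this to exchange scores for independent signs (Lemma \ref{lem:disjoint}). Chentsov's argument, applied to auxiliary noise, then lowers the degree (Proposition \ref{pro:moebius}). Throughout this section $T$ is a forward invariant form of degree $n$.

Call a forward cover $\kappa:(H,\Lambda_*P)\to(G,P)$ \emph{balanced} if there is a positive function $\nu$ on the vertices of $H$, with sum one on each fiber, such that $\omega=(\nu\circ o)\Lambda$ satisfies
\begin{equation}\label{eq:balanced}
\sum_{t(b)=y,\ \kappa(b)=e}\omega(b)=\nu(y)\qquad\text{whenever }\kappa(y)=t(e).
\end{equation}
In words, the transition along each edge of $G$ carries $\nu$ on one fiber to $\nu$ on the next. This is a form of the intertwining condition of Rogers and Pitman \cite{RP}. A forward cover that is bijective on vertices is balanced, with $\nu=1$.

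\begin{lemma}\label{lem:average}
Let $\kappa:(H,R)\to(G,P)$ be a balanced cover. For a function $h$ on the edges of $H$ put $\bar h(e)=\sum_{\kappa(b)=e}\omega(b)h(b)$. Then
\[
T_R(h,f_2\circ\kappa,\dots,f_n\circ\kappa)=T_P(\bar h,f_2,\dots,f_n),
\]
and likewise for the other arguments.
\end{lemma}

\begin{proof}
Fix $\kappa$ and $P$. The possible pairs $(\nu,\omega)$ are the positive solutions of a linear system with rational coefficients. It consists of the normalization of $\nu$, equation \eqref{eq:balanced}, and the same equation with $o$ in place of $t$. Rational solutions are dense, and both sides of the assertion are continuous in $(\nu,\omega)$. So we may assume that $N\nu$ and $N\omega$ are integer valued for some positive integer $N$.

We construct a chain of $N$ particles. Its vertices over a vertex $x$ of $G$ are the tuples $(y_1,\dots,y_N)$ in which each $y\in\kappa^{-1}(x)$ occurs $N\nu(y)$ times. Its edges over $e$ are the tuples $(b_1,\dots,b_N)$ in which each $b\in\kappa^{-1}(e)$ occurs $N\omega(b)$ times. The maps $o$ and $t$ act on coordinates, and they send edges to vertices by the two marginal equations. From a vertex $(y_1,\dots,y_N)$ over $x$, choose an edge $e$ leaving $x$ according to $P$. Then choose uniformly an edge over $e$ that leaves this vertex.

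The second choice distributes, for each $y$, the edges $b$ over $e$ with $o(b)=y$ among the $N\nu(y)$ particles at $y$, with multiplicities $N\omega(b)$. Hence particle $i$ receives a given such $b$ with $o(b)=y_i$ with probability $\omega(b)/\nu(y_i)=\Lambda(b)$.

Restrict the particle system to a closed communicating class, which gives a chain $(H',R')$. By \eqref{eq:lump}, each coordinate map $p_i:(H',R')\to(H,R)$ is a forward cover. The forward cover $p=\kappa\circ p_i$ does not depend on $i$. Therefore
\[
T_R(h,f_2\circ\kappa,\dots,f_n\circ\kappa)=T_{R'}(h\circ p_i,f_2\circ p,\dots,f_n\circ p)
\]
for every $i$. Average over $i$ and use $\frac1N\sum_ih\circ p_i=\bar h\circ p$.
\end{proof}

\begin{corollary}\label{cor:one}
A forward invariant form of degree one is a constant multiple of $\E$.
\end{corollary}

\begin{proof}
Every chain is a balanced cover of the trivial chain, with $\nu=\pi$.
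\end{proof}

\begin{lemma}\label{lem:disjoint}
If $n\geq1$ and $s_1,\dots,s_n$ are scores with pairwise disjoint supports, then $T(s_1,\dots,s_n)=0$.
\end{lemma}

\begin{proof}
We may assume $|s_i|<1$. Replace each edge $e$ by parallel edges $(e,\sigma)$, $\sigma\in\{\pm1\}^n$, with probabilities
\[
R(e,\sigma)=P(e)\prod_i\frac{1+\sigma_is_i(e)}2=2^{-n}P(e)\Big(1+\sum_i\sigma_is_i(e)\Big).
\]
Forgetting the $i$-th sign is a balanced cover for which $\bar\sigma_i=s_i$. Applying Lemma \ref{lem:average} once for each $i$, we obtain
\[
T_P(s_1,\dots,s_n)=T_R(\sigma_1,\dots,\sigma_n).
\]
As the $s_i$ are scores, $\sum_{o(e)=x}R(e,\sigma)=2^{-n}$ for every $x$. So $(e,\sigma)\mapsto\sigma$ is a forward cover of the one-vertex chain of $n$ independent fair signs. The automorphism $\sigma_1\mapsto-\sigma_1$ of that chain shows that $T(\sigma_1,\dots,\sigma_n)=0$.
\end{proof}

For a partition $\Pi$ of $\{1,\dots,n\}$ let
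\[
A_\Pi=\Big\{\eps\in\{\pm1\}^n:\ \prod_{i\in B}\eps_i=1\text{ for all }B\in\Pi\Big\}.
\]
Evaluating $T$ on the chain with noise $A_\Pi$ from Example \ref{ex:covers}.2, we define
\[
C_\Pi(f_1,\dots,f_n)=T(f_1\eps_1,\dots,f_n\eps_n).
\]
Let $i\neq j$ lie in one block and let $u:E\to\{\pm1\}$. Multiplying $\eps_i$ and $\eps_j$ by $u(e)$ is an automorphism of the noisy chain. Consequently a factor $u$ can be moved from the $i$-th to the $j$-th argument of $C_\Pi$. The sign functions span $\R^E$, so this is true for every $u\in\R^E$. Hence there is a form $T_\Pi$ of degree $|\Pi|$ with
\begin{equation}\label{eq:contraction}
T(f_1\eps_1,\dots,f_n\eps_n)=T_\Pi\big((f_B)_{B\in\Pi}\big),\qquad f_B=\prod_{i\in B}f_i .
\end{equation}
A cover $H\to G$ induces a cover $H_A\to G_A$ of the same kind. Thus $T_\Pi$ is forward invariant, and it is two-sided invariant if $T$ is. For the partition into singletons we have $T_\Pi=T$.

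\begin{lemma}\label{lem:noise}
Let $\xi_1,\dots,\xi_n$ be functions on a finite set $A$ with the uniform distribution. Then on $(G_A,P_A)$ we have
\[
T(f_1\xi_1,\dots,f_n\xi_n)=\sum_\Pi T_\Pi\big((f_B)_{B\in\Pi}\big)\prod_{B\in\Pi}\cum(\xi_i:i\in B),
\]
where $\cum$ denotes the joint cumulant.
\end{lemma}

\begin{proof}
We use the classical argument, cf. \cite{Chentsov,SAJL}. Fix $P$ and the $f_i$. The left side is an $n$-linear form on $\R^A$ that is invariant under permutations of $A$. Its coefficient at $(a_1,\dots,a_n)$ depends only on which of the $a_i$ coincide. It is therefore a linear combination of the products of moments $\prod_{B\in\Pi}\E[\xi_B]$, and the combination is unique when $|A|\ge n$. The two projections of $A\times A'$ induce forward covers, so one set of coefficients serves for all $A$. By the moment-cumulant formula we can rewrite the combination in terms of products of cumulants.

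To find the coefficients take $A=A_\Pi$ and $\xi_i=\eps_i$. Different blocks are independent. Within a block, the product of all signs is $1$, and the product over a nonempty proper subset has mean $0$. Hence $\cum(\eps_i:i\in B)$ is $1$ for $B\in\Pi$ and $0$ for all other $B$. Now apply \eqref{eq:contraction}.
\end{proof}

\begin{proposition}\label{pro:moebius}
For $n\geq1$ and all scores $s_1,\dots,s_n$,
\begin{equation}\label{eq:moebius}
\sum_\Pi\Big(\prod_{B\in\Pi}(-1)^{|B|-1}(|B|-1)!\Big)\,T_\Pi\big((s_B)_{B\in\Pi}\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\{1,\dots,n\}$ and let $\xi_i$ be $n$ times the indicator function of $i$. The functions $s_i\xi_i$ are scores on $G_A$ with disjoint supports, so $T$ vanishes on them by Lemma \ref{lem:disjoint}. Since $\E[\xi_i]=1$ and $\xi_i\xi_j=0$ for $i\ne j$, we have $\cum(\xi_i:i\in B)=(-1)^{|B|-1}(|B|-1)!$. Lemma \ref{lem:noise} gives the assertion.
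\end{proof}

\begin{corollary}\label{cor:two}
If $n=2$, there is a constant $c$ such that $T(s,s')=c\,\E[ss']$ for all chains and all scores $s,s'$.
\end{corollary}

\begin{proof}
Equation \eqref{eq:moebius} reads $T(s,s')=T_{\{\{1,2\}\}}(ss')$. Apply Corollary \ref{cor:one}.
\end{proof}

For $n\ge3$ we have to control $T_\Pi$ on the products $s_B$, which need not be scores. Backward covers make this possible.

\begin{lemma}\label{lem:cob}
If $T$ is two-sided invariant and vanishes whenever one argument is a coboundary, then the same is true of each $T_\Pi$.
\end{lemma}

\begin{proof}
Fix $B\in\Pi$, $i\in B$ and $u\in\R^V$. Write $A_\Pi=A\times A'$, where $A$ carries the signs indexed by $B$. Replacing $G$ by $G_{A'}$, we may treat the arguments of $T$ outside $B$ as functions on $E$. Let the arguments with index $j\in B\setminus\{i\}$ be $\eps_j$. We must show that the two choices $(u\circ t)\eps_i$ and $(u\circ o)\eps_i$ for the $i$-th argument give the same value on $G_A$.

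Let $H$ have vertices $V\times A$ and edges $(a,e,a')$ from $(o(e),a)$ to $(t(e),a')$, with probabilities $P(e)/|A|$. The maps
\[
\kappa_+(a,e,a')=(e,a'),\qquad\kappa_-(a,e,a')=(e,a)
\]
are a forward and a backward cover of $(G_A,P_A)$, both with $\Lambda=1$. Pull back the first list of arguments by $\kappa_+$ and the second by $\kappa_-$. The arguments outside $B$ agree. The others differ by
\[
u(t(e))\eps_i(a')-u(o(e))\eps_i(a)\qquad\text{or}\qquad\eps_j(a')-\eps_j(a),
\]
and these are coboundaries on $H$.
\end{proof}

\begin{proposition}\label{pro:restrict}
Let $T$ be two-sided invariant and vanish whenever one argument is a coboundary. If $T$ is zero on all one-vertex chains with uniform distribution, then $T=0$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the claim holds because every chain covers the trivial one. Let $n\ge1$. Inserting the constant $1$ in one argument of $T$ gives a form of degree $n-1$ that satisfies the hypotheses, and is therefore zero. By \eqref{eq:split} it remains to evaluate $T$ on scores.

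Each $T_\Pi$ satisfies the hypotheses, by Lemma \ref{lem:cob} and because adding noise preserves uniform one-vertex chains. So $T_\Pi=0$ when $|\Pi|<n$. The only term left in \eqref{eq:moebius} is $T(s_1,\dots,s_n)$.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the Main Theorem]
1. The classification follows from Corollaries \ref{cor:one} and \ref{cor:two}, and $g$ is forward invariant by Remark \ref{rem:emb}.2. In particular $\tau_2=cg$, and one-vertex chains show that $c=1$.

2. Let $T$ be a two-sided invariant tensor field. Let $c_\Pi$ be the value $T(\eps_1,\dots,\eps_n)$ on the uniform one-vertex chain with edge set $A_\Pi$. By Lemma \ref{lem:noise} for the trivial chain, $T-\sum_\Pi c_\Pi\tau_\Pi$ vanishes on all uniform one-vertex chains. By Proposition \ref{pro:restrict} it vanishes identically. If $\{i\}\in\Pi$, then $\eps_i=1$ on $A_\Pi$, and so $c_\Pi=0$. Finally, $\tau_{\Pi'}(\eps_1,\dots,\eps_n)=\delta_{\Pi\Pi'}$ on $A_\Pi$, which proves linear independence.
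\end{proof}

\section{Markov embeddings and invariant connections}\label{sec:conn}

We now return to forward invariance alone. We determine the forms of degree two when just one argument is a score (Proposition \ref{pro:holo}). This yields the last part of the Main Theorem and the classification of connections (Corollary \ref{cor:conn}). All forms are extended complex multilinearly.

Let $G$ have period $p$, and let $\mathcal C\subset\C^E$ consist of the functions that depend only on the cyclic class of $o(e)$. By the Perron--Frobenius theorem, $\mathcal C$ is the spectral subspace of $\Ll$ for the eigenvalues of modulus one. Hence $\Ll$ has spectral radius less than one on $\C^E/\mathcal C$. Scores are orthogonal to $\mathcal C$. It follows that for a score $s$ the numbers $\E[s\,\Ll^kf]$ decay exponentially, locally uniformly in $P$, $s$ and $f$. So the series in \eqref{eq:three} and \eqref{eq:holo} converge to continuous functions.

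\begin{proposition}\label{pro:holo}
Let $M$ be a forward invariant form of degree two. There is a unique real power series $\sum_{k\ge0}a_kz^k$, convergent for $|z|<1$, such that
\begin{equation}\label{eq:holo}
M(s,f)=\sum_{k\ge0}a_k\,\E[s\,\Ll^kf]
\end{equation}
for all chains, all scores $s$ and all $f\in\R^E$.
\end{proposition}

\begin{proof}
\emph{Step 1. The eigenvalue zero.} Evaluating $M$ on $G^{[k]}$ gives a form $(f,f')\mapsto M(f(e_0),f'(e_{-k}))$, which is forward invariant by Example \ref{ex:covers}.3. By Corollary \ref{cor:two} there is $a_k\in\R$ with
\begin{equation}\label{eq:ak}
M(s(e_0),s'(e_{-k}))=a_k\,\E[ss']
\end{equation}
for all scores. Along any path we have $f(e_0)=(df)(e_0)+(\Ll f)(e_{-1})$. If $\Ll^mf=0$, iteration gives the martingale decomposition (cf. \cite{Gordin})
\[
f(e_0)=\sum_{k<m}(d\Ll^kf)(e_{-k}).
\]
Evaluate $M$ on $G^{[m]}$, which is a forward cover of each $G^{[k]}$ with $k<m$. Since $\E[s\,dh]=\E[sh]$, we obtain \eqref{eq:holo} for such $f$.

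\emph{Step 2. Eigenvalues of modulus one.} The chain is a balanced cover of the cycle of length $p$, with $\nu=p\pi$. Functions in $\mathcal C$ are pulled back from the cycle, and $\bar s=0$ for every score. By Lemma \ref{lem:average}, both sides of \eqref{eq:holo} vanish for $f\in\mathcal C$.

\emph{Step 3. Eigenvalues in the disc.} We claim that for $|\lambda|<1$ there is $\phi(\lambda)\in\C$ such that, on every chain and for every score $s$,
\begin{equation}\label{eq:eigen}
M(s,u\circ t)=\phi(\lambda)\,\E[s\,(u\circ t)]\qquad\text{whenever }\bP u=\lambda u .
\end{equation}
Let $Z$ be the group of $N$-th roots of unity, with $N\ge3$ so large that $\lambda$ is interior to their convex hull. Choose a strictly positive distribution on $Z\cup\{0\}$ with mean $\lambda$, and let $q$ be its mass at $0$. At each step of the chain we draw an independent element $c$ from this distribution.

We add to $G$ a register $(m,z)\in E\times Z$. When the edge $e$ and the element $c$ are drawn, the register becomes $(m,cz)$ if $c\neq0$, and is reset to $(e,1)$ if $c=0$. The edges leaving a state are indexed by the pairs $(e,c)$. All states $(t(e),e,1)$ can be reached from every state, so there is a unique closed class $G^\sharp$. It is a forward cover of $G$. For $f\in\C^E$ define a function on its vertices by
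\[
f^\sharp(x,m,z)=zf(m)/q .
\]
A forward cover $\kappa:H\to G$ induces the forward cover $H^\sharp\to G^\sharp$ given by $(x,m,z)\mapsto(\kappa(x),\kappa(m),z)$. Hence the real and imaginary parts of $(f,f')\mapsto M(f,f'^\sharp\circ t)$ are forward invariant forms. Corollary \ref{cor:two} gives a number $\phi(\lambda)$ with
\begin{equation}\label{eq:sharp}
M(s,s'^\sharp\circ t)=\phi(\lambda)\,\E[ss']
\end{equation}
for all scores.

Now let $\bP u=\lambda u$, and take the score $s'=u\circ t-\lambda\,u\circ o$. For $|w|<1/2$ let
\[
\nu_w(y)=\frac{1+2\operatorname{Re}(w\bar y)}N,\qquad y\in Z .
\]
This is a positive distribution with mean $w$. It is affine in $w$, and multiplication by $c\in Z$ carries it to $\nu_{cw}$. Fix a small $\delta>0$ and introduce a second register $y\in Z$. It becomes $cy$ if $c\ne0$, and is drawn anew from $\nu_{\delta s'(e)/q}$ if $c=0$. Let $H_1$ be the chain $G^\sharp$ with this register added, and let $H_2$ be the chain $G$ with only this register added. In both cases the edges record $c$. Both graphs are strongly connected, since every value of $y$ can occur at a reset and the other updates permute $Z$. Forgetting $(m,z)$ is a forward cover $H_1\to H_2$. So $M(s,y\circ t)$ has the same value on $H_1$ and on $H_2$, and we compute it in two ways.

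The cover $H_1\to G^\sharp$ is balanced, with the distribution $\nu_{\delta s'^\sharp}$ on the fibers. This is immediate from the update rules. By Lemma \ref{lem:average},
\[
M(s,y\circ t)=\delta\,M(s,s'^\sharp\circ t).
\]
The cover $H_2\to G$ is balanced, with $\nu_{\delta u}$ on the fibers. Indeed, the transition along $e$ carries $\nu_{\delta u(o(e))}$ to $\nu_w$, where
\[
w=\lambda\delta u(o(e))+\delta s'(e)=\delta u(t(e)).
\]
Therefore $M(s,y\circ t)=\delta\,M(s,u\circ t)$. Since $\E[ss']=\E[s\,(u\circ t)]$, equation \eqref{eq:sharp} now gives \eqref{eq:eigen}.

\emph{Step 4. The function $\phi$ is holomorphic.} On a complete simple graph with loops, write $\langle h,u\rangle=|V|^{-1}\sum_y\overline{h(y)}u(y)$. If $\langle h,1\rangle=0$, then
\[
s_h(x,y)=\frac{\overline{h(y)}}{|V|\,\bP(x,y)}
\]
is a score, and $\E[s_h\,(u\circ t)]=\langle h,u\rangle$.

Fix $\lambda$ and $Z$ as above. Consider the random walk on $V=Z\times Z$ whose two increments are independent and have a strictly positive distribution on $Z$ with mean $\lambda$. The characters of $V$ form an orthonormal eigenbasis. The coordinate functions $h_1,h_2$ have eigenvalue $\lambda$, and the characters $h_1,h_2,\bar h_1,\bar h_2$ are distinct. Change the transition operator only on $h_2$ and $\bar h_2$, by
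\[
\bP_\mu h_2=\mu h_2+\delta h_1,\qquad\bP_\mu\bar h_2=\bar\mu\bar h_2+\delta\bar h_1 .
\]
For a small fixed $\delta>0$ and all complex $\mu$ near $\lambda$, this is a strictly positive stochastic matrix. If $\mu\neq\lambda$, it has the eigenvectors $h_1$ and $h_2+\delta h_1/(\mu-\lambda)$, with eigenvalues $\lambda$ and $\mu$. By \eqref{eq:eigen},
\[
M_{\bP_\mu}(s_{h_1},h_2\circ t)=\delta\,\frac{\phi(\mu)-\phi(\lambda)}{\mu-\lambda}.
\]
The left side is continuous at $\mu=\lambda$. Thus $\phi$ is complex differentiable at every point of the disc.

\emph{Step 5. The Taylor coefficients of $\phi$.} Take a set $V$ with $k+2$ elements and a real orthonormal basis $1,u_0,\dots,u_k$. Put $u_{-1}=0$ and define
\[
\bP1=1,\qquad\bP u_j=\mu_ju_j+\delta u_{j-1}.
\]
For small real $\mu_j$ and small $\delta>0$, this is a strictly positive stochastic matrix. If the $\mu_j$ are distinct, \eqref{eq:eigen} gives
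\[
M(s_{u_0},u_k\circ t)=\langle u_0,\phi(\bP)u_k\rangle,
\]
where $\bP$ is restricted to the span of the $u_j$. Let all $\mu_j$ tend to zero. The right side tends to $\delta^k\phi^{(k)}(0)/k!$. By continuity and Step 1, the left side tends to $\delta^ka_k$. Hence $\phi(z)=\sum a_kz^k$ on the disc. The same example shows that \eqref{eq:holo} determines the $a_k$.

\emph{Step 6. Conclusion.} The operators $\Ll$ and $\bP$ are the two products of the maps $u\mapsto u\circ t$ and $f\mapsto\sum_{o(e)=\,\cdot}P(e)f(e)$. So they have the same nonzero eigenvalues with the same algebraic multiplicities, and the corresponding eigenfunctions of $\Ll$ are the $u\circ t$ with $\bP u=\lambda u$. Steps 1--5 therefore prove \eqref{eq:holo} whenever the nonzero eigenvalues of $\bP$ are simple.

It is a standard fact that this holds generically, and we recall the reason. Let $m$ be the largest number of vertices covered by a family of disjoint cycles of $G$. For arbitrary edge weights, the characteristic polynomial of the weighted adjacency matrix is $z^{|V|-m}\chi(z)$, with $\chi$ monic of degree $m$. Give weight $j$ to the edges of the $j$-th cycle of a largest family, and weight zero to all other edges. Then $\chi$ has distinct roots. So its discriminant is a nonzero polynomial in the weights, and $A_\theta$ has simple nonzero eigenvalues for a dense set of $\theta$. The transition matrix of $P_\theta$ is similar to a multiple of $A_\theta$. Continuity now gives \eqref{eq:holo} for all $P$.
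\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Let $M_i=T_\Pi$ for the partition of $\{1,2,3\}$ into $\{i\}$ and its complement, and let $L=T_\Pi$ for the partition with one block. Equation \eqref{eq:moebius} reads
\begin{equation}\label{eq:deg3}
T(s_1,s_2,s_3)=M_1(s_1,s_2s_3)+M_2(s_2,s_1s_3)+M_3(s_3,s_1s_2)-2L(s_1s_2s_3).
\end{equation}
Proposition \ref{pro:holo} and Corollary \ref{cor:one} give \eqref{eq:three}. Conversely, \eqref{eq:three} defines a continuous tensor field, which is forward invariant by Remark \ref{rem:emb}.2.

For uniqueness, let $\eps$ be an independent fair sign. Then $\Ll(f\eps)=0$ for every $f\in\R^E$, and \eqref{eq:three} gives
\[
T(s,f\eps,\eps)=a\,\E[sf]+\sum_{k\ge1}a_{1,k}\,\E[s\,\Ll^kf].
\]
By Proposition \ref{pro:holo} this determines $a$ and the $a_{1,k}$. The other coefficients are found in the same way.
\end{proof}

\begin{example}
For $T=\tau_3$, Lemma \ref{lem:cob} and Proposition \ref{pro:restrict} give $M_i=\tau_2$ and $L=\tau_1=\E$, since these equalities hold on one-vertex chains. As $\tau_2$ vanishes on coboundaries, \eqref{eq:ak} gives $a_k=1$. By \eqref{eq:deg3}, the Amari--Chentsov tensor is the field \eqref{eq:three} in which all coefficients equal $1$.
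\end{example}

Following Chentsov, we call a family of affine connections with continuous coefficients on the manifolds $\Ww(G)$ \emph{invariant} under an embedding $\Lambda_*$ if
\[
g(\nabla_{\Lambda_*X}\Lambda_*Y,\Lambda_*W)=g(\nabla_XY,W).
\]
The Levi-Civita connection $\nabla^0$ of $g$ is invariant under both kinds of embeddings, since they are isometric. Write
\begin{equation}\label{eq:conn}
g(\nabla_XY,W)=g(\nabla^0_XY,W)-\tfrac12T(X,Y,W).
\end{equation}
Then $\nabla$ is invariant exactly when the tensor field $T$ is. The choice $T=\alpha\tau_3$ gives the \emph{$\alpha$-connection}. Since $g$ is the Hessian of $\psi$, the values $\alpha=\pm1$ give a dual pair of flat torsion-free connections \cite{AN}. These are Nagaoka's exponential and mixture connections.

\begin{corollary}\label{cor:conn}
1. The forward invariant connections are those given by \eqref{eq:conn} and \eqref{eq:three}.

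2. The two-sided invariant connections are the $\alpha$-connections.

3. Suppose that the manifolds $\Ww(G)$, for simple $G$, carry a forward invariant Riemannian metric and a forward invariant dual pair of flat torsion-free connections. Then the metric is a constant multiple of $g$, and the pair consists of the exponential and the mixture connection.
\end{corollary}

\begin{proof}
The first two assertions follow from the Main Theorem. In the third we may assume, by part (1), that the metric is $g$. The connections are then $\nabla^0\mp\frac12K$, where $T(X,Y,W)=g(K(X,Y),W)$ is totally symmetric. Hence in \eqref{eq:three} we have $a_{1,k}=a_{2,k}=a_{3,k}=:a_k$. Put $a_0=a$ and $\phi(z)=\sum_{k\ge0}a_kz^k$.

The curvatures of the two connections add up to $2R^0(X,Y)+\frac12[K(X,\cdot),K(Y,\cdot)]$, where $R^0$ is the curvature of $g$. This sum is zero. So the expression
\begin{equation}\label{eq:curv}
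g(K(s_1,s_4),K(s_2,s_3))-g(K(s_1,s_3),K(s_2,s_4))
\end{equation}
is determined by $g$, and has the same value for $T$ as for $\tau_3$.

Take the chain on $\{\pm1\}^3$ with $\bP(x,y)=(1+\lambda x_1y_1)/8$, where $-1<\lambda<1$. Let $v$ be either $1$ or $y_1$, and put
\[
s_1=v\,x_2y_2,\qquad s_2=v\,x_3y_3,\qquad s_3=x_3y_3,\qquad s_4=x_2y_2 .
\]
These scores are orthogonal to all functions of $y$, and hence to the range of $\Ll$. By \eqref{eq:three},
\[
K(s_i,s_j)=\sum_{k\ge0}a_k\,d\Ll^k(s_is_j).
\]
Here $s_1s_4=s_2s_3=v$, while $s_1s_3=s_2s_4$ is a score of norm one. Moreover $\Ll y_1=\lambda y_1$ and $\E[(dy_1)^2]=1-\lambda^2$. Thus \eqref{eq:curv} equals $-a^2$ for $v=1$, and $(1-\lambda^2)\phi(\lambda)^2-a^2$ for $v=y_1$. Comparison with $\tau_3$ gives $\phi(\lambda)^2=(1-\lambda)^{-2}$ on $(-1,1)$. Therefore $\phi(z)=\pm(1-z)^{-1}$ and $T=\pm\tau_3$.
\end{proof}

\section{Gibbs measures and the asymptotic variance}\label{sec:gibbs}

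In this section we extend the uniqueness results to processes with infinite memory (Theorem \ref{th:gibbs}). Functions of finitely many coordinates play the role that step functions play in \cite{AJLS}.

Let $\Sigma_G$ be the space of two-sided infinite paths in $G$, with the shift $S$. For a function $f$ on $\Sigma_G$ let $\var_kf$ be its largest oscillation on a set of paths with prescribed edges $e_{-k},\dots,e_k$. For $0<\beta<1$ let $\Ff_\beta$ be the Banach space of functions with finite norm $\|f\|_\infty+\sup_k\beta^{-k}\var_kf$, and put $\Ff=\bigcup_\beta\Ff_\beta$.

We use two standard facts \cite{PP}; the periodic case reduces to the aperiodic one by passing to a power of $S$. First, each $\theta\in\Ff$ has a unique equilibrium state, its Gibbs measure, which determines $\theta$ up to constants and coboundaries $u\circ S-u$, $u\in\Ff$. Second, the topological pressure $\psi$ is real analytic on each $\Ff_\beta$. It extends the function $\psi$ of Section \ref{sec:models}, and we again denote its derivatives by $\tau_n$. The form $\tau_2$ is the asymptotic covariance. It is the metric on Gibbs measures studied in \cite{GKLM}, and after a normalization it gives the pressure metric of \cite{McMullen}.

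\begin{definition}
An \emph{$n$-tensor field on Gibbs measures} assigns to every $G$ and $\theta\in\Ff$ an $n$-linear form $T_\theta$ on $\Ff$. We require that $T_\theta(f_1,\dots,f_n)$ be jointly continuous on each $\Ff_\beta^{n+1}$, and unchanged when a constant or a coboundary is added to $\theta$ or to some $f_i$. The field is \emph{forward} or \emph{two-sided invariant} if
\[
T_{\theta\circ\kappa+\ln\Lambda}(f_1\circ\kappa,\dots,f_n\circ\kappa)=T_\theta(f_1,\dots,f_n)
\]
for the corresponding pairs $(\kappa,\Lambda)$ of Definition \ref{def:emb}. Here $\Lambda$ is evaluated on the zeroth edge.
\end{definition}

\begin{theorem}\label{th:gibbs}
The forward invariant 2-tensor fields on Gibbs measures are the constant multiples of the asymptotic covariance. The two-sided invariant $n$-tensor fields are the linear combinations of the $\tau_\Pi$, where $\Pi$ has no block of size one.
\end{theorem}

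\begin{proof}
The lifts of a finite path of $G$ with a given initial vertex have total $\Lambda$-weight one for a forward embedding. For a backward embedding the same holds with a given final vertex. So the partition functions of $\theta$ and $\theta\circ\kappa+\ln\Lambda$ differ by a bounded factor, and \eqref{eq:psi} remains true. Hence the listed fields are invariant.

Conversely, restrict an invariant field $T$ to potentials and arguments that depend only on $e_0$. This gives an invariant tensor field in the sense of Definition \ref{def:form}. After subtracting the field supplied by the Main Theorem, we may assume that the restriction is zero.

A function of finitely many coordinates differs by a coboundary from a function of $e_{-k},\dots,e_0$, for large $k$. The latter pulls back to a function of the zeroth edge on $\Sigma_{G^{[k]}}$. By forward invariance, $T_\theta(f_1,\dots,f_n)=0$ whenever $\theta$ and all $f_i$ depend on finitely many coordinates.

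Finally, let $f\in\Ff_\beta$. Define $f^{(m)}$ by replacing $f$ with one of its values on each set of paths with prescribed $e_{-m},\dots,e_m$. Then
\[
\|f-f^{(m)}\|_\infty\le C\beta^m,\qquad\var_k(f-f^{(m)})\le2C\beta^{\max(k,m)}.
\]
Thus $f^{(m)}\to f$ in $\Ff_{\beta'}$ for $\beta<\beta'<1$. Approximating $\theta$ and the $f_i$ in this way, we obtain $T=0$.
\end{proof}

\end{document}
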